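\documentclass[twocolumn,showpacs,prl,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Existence and Size of Reversal-Field Memory in Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero-temperature reversal curves of the Gaussian
Edwards-Anderson spin glass in one, two and three dimensions have a kink at
minus the reversal field $H_R$. For large $|H_R|$ the kink survives the
thermodynamic limit, and we derive its asymptotic size. It decays as
$\exp(-cH_R^2)$ times a known power, with $c=1/3$, $1/5$ and $11/73$,
respectively. On a finite lattice it is present at every $H_R<0$, except
possibly at isolated values. Symmetric clusters can contribute to the kink
with either sign, and the most common ones at high field contribute nothing.
A random-bond ferromagnet has the kink at every $H_R<0$, so frustration is
not required.
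\end{abstract}

\pacs{75.50.Lk, 75.60.Ej, 05.50.+q}
\maketitle

Disordered magnets keep a record of the fields they have been exposed to.
This record is well understood in the Random Field Ising Model. Its
zero-temperature dynamics preserves the ordering of spin configurations,
which explains return-point memory \cite{sethna} and allows major loops and
reversal curves to be computed on Bethe lattices \cite{dhar,shukla}. Spin
glasses have no such ordering, and one spin may flip many times during a
sweep. Rigorous work on their zero-temperature dynamics has mostly concerned
quenches \cite{newman}.

Katzgraber {\it et al.} \cite{k02,k03} discovered a different kind of memory
in simulations of the two-dimensional Edwards-Anderson Ising Spin Glass
(EASG). If the field descends from saturation to $H_R$ and then ascends, the
magnetization has a kink at $-H_R$. They saw it for $-4.0<H_R<-1.5$, and
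showed that it produces a ridge in First Order Reversal Curve (FORC)
diagrams \cite{pike}. The ridge was later found in three dimensions
\cite{k04}, where thermal fluctuations wash it out \cite{k07}. For isolated
magnetic particles a similar ridge is understood analytically
\cite{newell,egli}. For the EASG, to our knowledge, the evidence has
remained numerical, supported by an argument that ``symmetric clusters,''
which flip at opposite fields in the two sweeps, have a finite density
\cite{k02}.

In this paper we prove that the kink exists and calculate its size at large
$|H_R|$. We first derive an exact formula for it. The formula has terms of
both signs, so a finite density of symmetric clusters does not settle the
question. We then bound all competing terms uniformly in the system size, by
an optimal-fluctuation argument in the spirit of Lifshitz \cite{lifshitz}.
What remains is a ferromagnetic pair of spins, related to the two-spin
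cluster of Ref.~\cite{k02} but strongly coupled to its neighbors. These
neighbors can erase the memory of the pair. At high field they almost never
do so in one dimension and almost always do so in three, while two
dimensions is the marginal case.

We consider $N=L^d$ spins $S_i=\pm1$ on a periodic hypercubic lattice with
$L\ge8$ and coordination number $z=2d$. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-H\sum_iS_i\,,
\end{equation}
where the $J_{ij}$ are independent standard Gaussian variables. The local
field is $h_i=H+\sum_jJ_{ij}S_j$. The dynamics is that of Ref.~\cite{k02}
with a vanishing field step: at fixed $H$, randomly chosen spins with
$h_iS_i<0$ are flipped until none is left. Write $H_R=-R<0$. Let $M(H,R)$ be
the magnetization per spin on the ascent, averaged over couplings and update
orders, and let $\chi=\partial M/\partial H$. The size of the kink is
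\begin{equation}
K(R)=\chi(R^-,R)-\chi(R^+,R)\,.
\end{equation}
In the FORC variables $H_c=(H+R)/2$ and $H_b=(H-R)/2$, it corresponds to a
ridge $\frac14K(H_c)\,\delta(H_b)$.

Our main result is the following. {\it For $d=1,2,3$ and $0<H\le2R$, with
$H\ne R$,}
\begin{equation}
\chi(H,R)=\chi_0(H)+\kappa_d(H)\,[\,\Theta(R-H)+o(1)\,]\,.
\label{main}
\end{equation}
{\it Here $\Theta$ is the step function, $\chi_0$ is continuous and
independent of $L$ and $R$, and the error vanishes as $H\to\infty$ uniformly
in $L$ and $R$. The amplitudes are}
\begin{align}
\kappa_1(H)&=\frac{4\sqrt3}{\pi H}\,e^{-H^2/3}\,,\label{k1}\\
\kappa_2(H)&=\frac{40\,\Pi}{\pi\sqrt{15}\,H}\,e^{-H^2/5}\,,\label{k2}\\
\kappa_3(H)&=\frac{63\cdot73^{5/2}}{22\pi^2\sqrt{29}\,H^3}\,
e^{-11H^2/73}\,.\label{k3}
\end{align}
{\it The constant $\Pi$, defined by an eight-spin problem in
Eq.~(\ref{Pi}), satisfies $0.3<\Pi\le1$.}

Thus $K(R)=\kappa_d(R)[1+o(1)]$ for all sizes. The kink also survives if
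$L\to\infty$ is taken before differentiating. At fixed large $R$,
Eq.~(\ref{main}) bounds the slopes near $H=R$ uniformly, so $M$ converges
there along subsequences of sizes. Integrating Eq.~(\ref{main}) shows that
in every such limit the left difference quotients at $R$ exceed the right
ones, for small increments, by $\kappa_d(R)[1+o(1)]$.

We begin the proof with a formula valid for all $R$ and $d$. If the
neighbors of $i$ are in the configuration $\sigma$, then $h_i$ changes sign
at the threshold $\theta_{i\sigma}=-\sum_jJ_{ij}\sigma_j$. The thresholds
are distinct linear forms in the couplings, and the only proportional ones
are $\theta_{i,-\sigma}=-\theta_{i\sigma}$. Let $\Delta_{i\sigma}$ be the
jump of the total magnetization when the ascent crosses $\theta_{i\sigma}$,
averaged over update orders. By translation invariance,
\begin{equation}
\chi(H,R)=\sum_\sigma
\langle\delta(H-\theta_{i\sigma})\,\Delta_{i\sigma}\rangle
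\label{chi}
\end{equation}
for any fixed site $i$, where the brackets denote the disorder average.

At fixed $L$ the jump is bounded, and it depends only on how the thresholds
and $-R$ are ordered. On the hyperplane $\theta_{i\sigma}=H$, with $H>-R$,
ties among these numbers have measure zero unless $H=0$ or $H=R$. By
dominated convergence, $\chi$ is continuous at every other field. As $H$
crosses $R$, the threshold $\theta_{i,-\sigma}=-H$ crosses $-R$. The same
argument on each side of $R$ then gives
\begin{equation}
K(R)=\sum_\sigma\langle\delta(R-\theta_{i\sigma})\,
(\Delta^{\rm after}_{i\sigma}-\Delta^{\rm before}_{i\sigma})\rangle\,.
\label{exact}
\end{equation}
The two jumps belong to descents reversed just after and just before
reaching $-\theta_{i\sigma}$. Neighboring reversal curves are compared in a
similar way in the theory of isolated particles \cite{newell,egli}.

Both jumps are unchanged when all couplings are multiplied by a positive
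number. Hence $K(R)$ is $R^{dN-1}$ times a finite sum of integrals of
$e^{-R^2|{\bf x}|^2/2}$ against bounded, $R$-independent functions on the
hyperplanes $\theta_{i\sigma}({\bf x})=1$. It is therefore analytic for
$R>0$. By Eq.~(\ref{main}) it is not identically zero, so {\it for $d\le3$
and each $L$ the kink can vanish only at isolated values of $R$}.

The terms of Eq.~(\ref{exact}) need not be positive. Join five spins in a
row by bonds close to $-3,-2,-2,-3$, make their other bonds weak, and let
the two middle bonds sum to $-R=-4$. Near the fields $5$, $-3$ and $-4$ the
descent produces, in turn,
\[
({+}{-}{+}{-}{+})\,,\quad({-}{-}{+}{-}{-})\,,\quad({-}{+}{-}{+}{-})\,.
\]
On the ascent from the last state the middle spin flips at exactly $R$ and
turns its two neighbors down, so $\Delta^{\rm after}=-2$. On the ascent from
the preceding state it never flips. These clusters have a finite density and
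lower $K$.

To control such terms at large $H$, let $W_i=\sum_j|J_{ij}|$, which is the
largest threshold of $i$. A spin follows the applied field whenever the
magnitude of that field exceeds $W_i$. Call $i$ {\it heavy} if $W_i\ge H$.
An avalanche started by $i$ at the field $H$ stays within the connected
cluster $\cal C$ of heavy sites containing $i$. All spins bordering $\cal C$
are up, and $|\Delta_{i\sigma}|\le2|{\cal C}|$.

By the {\it weight} of a set of couplings we mean its Gaussian integral with
the delta function of Eq.~(\ref{chi}). We identify a linear form $F$ with
its vector of coefficients. If $F\cdot{\bf J}\ge s>0$ and
${\bf J}_0=sF/|F|^2$, then
\begin{equation}
|{\bf J}|^2\ge s^2/|F|^2+|{\bf J}-{\bf J}_0|^2\,.
\label{cs}
\end{equation}
By the Gaussian tail bound within the hyperplane, this half-space has weight
at most $\exp(-s^2/2|F|^2)$.

If $n$ sites are heavy, some sum of their thresholds is at least $nH$. This
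sum has $|F|^2\le2zn$ in general, and $|F|^2\le3z+4$ for three connected
sites. There are at most $C^n$ choices of $n$ connected sites containing $i$
and of their thresholds, with $C$ depending only on $z$. We use the first
bound for $|{\cal C}|\ge6$ and the second for $3\le|{\cal C}|\le5$. Together
these clusters contribute $O(e^{-9H^2/(6z+8)})$ to $\chi$. For $d\le3$ this
is $o(\kappa_d)$, uniformly in $L$ and $R$.

If ${\cal C}=\{i\}$, the jump is $2$ when $\sigma$ is all up and $0$
otherwise, whatever the history. Such spins cancel in Eq.~(\ref{exact}). Yet
they flip down at $-R$ and up at $R$, and their weight, of order
$e^{-R^2/2z}$, exceeds that of all other clusters. At large $R$ the peak of
the overlap function of Ref.~\cite{k02} therefore counts mainly spins that
produce no kink. This agrees with the excess weight on the ridge of
switching-field histograms reported in Ref.~\cite{k04}.

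Next let ${\cal C}=\{i,j\}$. We call $i$ and $j$ the {\it centers}, their
other neighbors the {\it leaves}, and the remaining neighbors of the leaves
the {\it shell}. Put $J=J_{ij}$. For a leaf $m$ of the center $c$ put
$a_m=-J_{cm}$, and define
\begin{equation}
X_c=\sum_ma_m+J\,,\qquad T_c=\sum_ma_m-J\,.
\end{equation}
With the leaves up, the threshold of $c$ is $X_c$ if the other center $c'$
is down, and $T_c$ if $c'$ is up.

If $H$ is not between $T_j$ and $X_j$, then $S_j$ is fixed by the couplings,
and so is the jump. If $X_j<H<T_j$, then $S_j=-S_i$ before and after the
avalanche, and the jump is zero. If $T_j<H<X_j$, then $S_j=S_i$. In this
last case the jump is $4$ if $X_i=H$ and the pair is down, and zero
otherwise. Therefore
\begin{equation}
\chi(H,R)=\chi_1(H)+4z\,\langle\phi\rangle_H+o(\kappa_d)\,.
\label{pair}
\end{equation}
Here $\phi$ is the probability, at given couplings, that the pair is down
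just before the ascent reaches $H$. The symbol $\langle\cdot\rangle_H$
denotes the Gaussian integral with the factor $\delta(X_i-H)$ over
$T_j<H<X_j$. We have dropped the condition that no leaf is heavy, at the
cost of another three-site error. The history-independent part $\chi_1$
involves only the bonds of the centers and leaves. It is independent of $L$,
and it is continuous by the scaling argument used above.

To find $\phi$ we follow the pair through the sweep, and write $H'$ for the
running field. Let $P$ be the state with centers up and leaves down,
$\bar P$ its reverse, and $D$ the state with centers and leaves down. From
now on $\bf J$ contains only the bonds that touch the centers, leaves or
shell.

Each leaf has at most one adjacent leaf, its {\it partner}, which belongs to
the other center. Suppose that the centers and shell are held up. Two
partners joined by a bond $\gamma$ then have thresholds
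$\vartheta_1-\gamma S_2$ and $\vartheta_2-\gamma S_1$, say with
$\vartheta_1>\vartheta_2$. Put $\alpha=\vartheta_1-\gamma$ and
$\beta=\vartheta_2+\gamma$. The partners flip down at $\alpha$ and
$\min(\alpha,\beta)$, and up at $\max(\alpha,\beta)$ and $\beta$,
respectively. Since $\vartheta_1>\vartheta_2$, the second flip never undoes
the first. Thus each leaf flips once per sweep, at fields
$t^\downarrow\le t^\uparrow$. Let $E^\downarrow$ be the event that each
center $c$ has a leaf with $t^\downarrow>T_c$. Define $E^\uparrow$ in the
same way, so that $E^\downarrow\subset E^\uparrow$.

We first treat $d=1$ and $2$. The variables $X_i$ and $X_j$ have variance
$z$ and covariance $1$, which gives
\begin{equation}
\langle1\rangle_H\simeq\frac{z+1}{2\pi\sqrt{z^2-1}\,H}\,e^{-H^2/(z+1)}\,.
\label{g}
\end{equation}
The most probable couplings are $J=2u$ and $a_m=u$, with $u=H/(z+1)$ and all
other bonds zero. Under the normalized measure $X_j-H$ is of order $1/H$,
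and $T_j<H$ holds with probability tending to one. The fluctuations
orthogonal to $X_i$ and $X_j$ are standard Gaussian. If $n_c$ leaves of $c$
are down, the local fields of $c$ and of its leaves are
\begin{align}
h_c&=H'+(2S_{c'}+2n_c-z+1)\,u+O(1)\,,\nonumber\\
h_m&=H'-uS_c+O(1)\,.\label{fields}
\end{align}
These spins can flip only in windows of width $O(1)$ around odd multiples of
$u$. In these windows the shell follows the field, so the rest of the
lattice has no influence.

At $H'=-H/2$ the state is $P$ or $D$, and $P$ turns into $D$ at $-H$. Let
$p$ be the probability that it is $P$. By spin-reversal symmetry, $p$ is
also the probability that an ascent from $D$ leaves the pair down. Let $q$
be the corresponding probability for an ascent from $P$. Then $\phi=p$ for
$R>H$, and $\phi=pq+(1-p)p$ for $H/2\le R<H$. The difference is $p(p-q)$.
Both $p$ and $q$ depend only on the order of the $O(1)$ offsets of the
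thresholds, and this order stabilizes as $X_j-H\to0^+$. The normalized
averages therefore converge. Equations~(\ref{pair}) and (\ref{g}) now give
Eq.~(\ref{main}), with $\kappa_d\simeq4z\Pi\langle1\rangle_H$ and
\begin{equation}
\Pi=\lim_{H\to\infty}\langle p(p-q)\rangle_H/\langle1\rangle_H\,.
\label{Pi}
\end{equation}
For $d=1$, two up centers have $h_c\ge2u+O(1)$ in the window at $u$, where
the leaves flip. Hence $p=1$ and $q=0$, which proves Eq.~(\ref{k1}).

For $d=2$ the centers and leaves compete in the window at $u$. On the
descent, leaves flipping down only stabilize the centers. If $E^\downarrow$
holds, both centers survive and the state becomes $P$, so $p=1$. Otherwise a
center $c$ with $n_c=0$ flips at $T_c$. For the rest of the window it stays
down and its leaves stay up. Each leaf $m$ of $c'$ flips at its threshold
$\tau_m$, computed with its partner up. If $c'$ becomes unstable, it is the
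only unstable spin, and its flip leads to $\bar P$. If not, $c'$ survives.
Which of these cases occurs is decided by the couplings alone. In the case
of $\bar P$, the rest of the descent mirrors an ascent from $P$, so $p=q$.

If a center $c'$ survives this window, we claim that it also stays up on the
ascent from $P$. While $c'$ is up, the leaves flip at their fields
$t^\uparrow$. Indeed, the other center $c$ can be down only if all its
leaves have already flipped and $H'\le T_c$. Consider the two states of $c$
in turn.

With $c$ up, $c'$ can flip only if $n_{c'}=0$ and $H'<T_{c'}$. But its
survival on the descent requires a leaf with
$T_{c'}<t^\downarrow\le t^\uparrow$, so this is impossible. This already
proves the claim when both centers survive. With $c$ down, any up leaf $m$
of $c'$ has its partner up, so $H'\ge\tau_m$. Every leaf of $c'$ that was
down at this field on the descent is thus down now. The field on $c'$ is
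then at least as large as it was on the descent, and $c'$ is again stable.
Finally $c$ is up beyond $T_c$, so $q=0$.

It follows that $p(p-q)\ge0$ always, and $p(p-q)=1$ on $E^\downarrow$. For a
leaf $k$ of $c$, let $U_k$ be its threshold with all neighbors up, minus
$T_c$. The two leaves $k,l$ on the axis of the pair have no partners, so
$U_k,U_l>0$ implies $E^\downarrow$. These two variables have variance $6$
and covariance $1$. Each has covariance $-1$ with the $X$ of its own center
and $+1$ with the other. Given $X_i=X_j=H$, they have mean zero, variance
$16/3$ and covariance $5/3$. Hence
\begin{equation}
\Pi\ge\frac14+\frac1{2\pi}\arcsin\frac5{16}>0.3\,,
\end{equation}
which completes the proof of Eq.~(\ref{k2}).

We now turn to $d=3$. A typical pair has $T_c\approx3u$, so it flips long
before its leaves and forgets its history. Memory requires a rarer
fluctuation. Fix a sufficiently small $\eta>0$ and let $\Omega$ be the
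region $|{\bf J}|^2\le(22/73+\eta)H^2$. Its complement has weight
$o(\kappa_3)$. We shall show that in $\Omega$
\begin{equation}
\phi=\begin{cases}
1&\text{outside }E^\uparrow,\\
0&\text{on }E^\uparrow\setminus E^\downarrow,\\
\Theta(R-H)&\text{on }E^\downarrow.
\end{cases}
\label{phi}
\end{equation}

Put $T=T_i=H-2J$, so that $T<T_j$. Call a leaf $k$ {\it strong} if
$W_k\ge T$, that is, if $Z_k=W_k+2J\ge H$, and {\it weak} otherwise. For
fixed signs of the bonds, $Z_k$ is a linear form. Since $X_i,X_j\ge H$,
Eq.~(\ref{cs}) excludes from $\Omega$ the four events in
Table~\ref{tab}. In particular, each center has at most one strong leaf.
Also, the leaves of a down center have positive fields from just below $T$
upward.

\begin{table}
\caption{\label{tab}
Events excluded from $\Omega$. Each implies $F\cdot{\bf J}\ge s$ with
$s^2/|F|^2>22H^2/73$. The last three rows use $a_m>0$, which follows from
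the first.}
\begin{ruledtabular}
\begin{tabular}{llcc}
Event & $F$ & $s/H$ & $|F|^2$\\ \hline
$a_k\le0$ & $X_i{+}X_j{-}a_k$ & 2 & 13\\
$k$ strong, $a_k\ge J$ & $3X_i{+}3X_j{+}Z_k{+}2a_k{-}2J$ & 7 & 158\\
$W_k-2a_k\ge T$ & $3X_i{+}3X_j{+}Z_k{-}2a_k$ & 7 & 154\\
$k,l$ strong, both on $c$ & $8X_c{+}9X_{c'}{+}2Z_k{+}2Z_l$ & 21 & 1462
\end{tabular}
\end{ruledtabular}
\end{table}

Suppose that one center has no strong leaf. Just below $T$ on the ascent its
leaves are up, so it is down. The same holds for the other center unless it
has a strong leaf $k$. In that case its field is less than
$T-H+2a_k=2(a_k-J)<0$, so it is down as well. The state is $\bar P$, and it
persists up to $H$. Here $E^\uparrow$ fails and $\phi=1$, as claimed.

Now let $i$ and $j$ have strong leaves $k$ and $l$. We speak of type I if
they are not partners, and of type II if they are. Apply Eq.~(\ref{cs}) to
\begin{align}
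F_{\rm I}&=9(X_i+X_j)+2(Z_k+Z_l)\,,&s&=22H\,,\nonumber\\
F_{\rm II}&=5(X_i+X_j)+Z_k+Z_l\,,&s&=12H\,,\label{F}
\end{align}
whose squared lengths are $1606$ and $480$.

For type I we use units in which $H=73$. Then ${\bf J}_0$ has $J=26$,
$a_k=a_l=11$ and $a_m=9$ for the weak leaves, so $T=21$. The other five
bonds of $k$ and of $l$ have modulus $2$, and all remaining bonds vanish.
The distance $|{\bf J}-{\bf J}_0|$ is $O(\sqrt\eta)$, and we omit errors of
this order.

For type II we use units in which $H=40$. Then ${\bf J}_0$ has $J=14$,
$a_k=a_l=6$ and $a_m=5$, so $T=12$. The bond $\gamma=J_{kl}$ has modulus
$2$, the shell bonds of $k$ and $l$ have modulus $1$, and the rest vanish.
Here $|{\bf J}-{\bf J}_0|^2\le160/73+O(\eta)<9/4$. Each bond therefore
deviates by less than $1.5$, and each threshold by less than $3.7$.

No shell site touches both $k$ and $l$. In both types we thus have $W<T$ on
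the shell, and
\[
W_k,\;W_l,\;T_j,\;2a_k,\;2a_l<H/2\,,\qquad T_j-T<2a_l\,.
\]
Consequently the state at $-R\le-H/2$ is $P$ or $D$. From just below $T$
upward, only $i,j,k,l$ can flip. In that range a center $c$ of an up pair is
unstable exactly when its strong leaf is up and $H'<T_c$. Once it flips, the
other center has a field of at most $T_j-H+2\max(a_k,a_l)<0$, and $\bar P$
results for any update order. Let $G$ be the state with $k$ and $l$ down and
the centers, weak leaves and shell up. Just below $T$, the descent is then
in $G$ if $E^\downarrow$ holds and in $\bar P$ otherwise.

The next step is to show that {\it an ascent from $P$ leaves the pair up
exactly when $E^\uparrow$ holds}. Just below $T$ the only possible stable
states are $G$ and $\bar P$. If $G$ is unstable there, $E^\uparrow$ fails
and the pair is down, as required. If $G$ is stable, the thresholds of $k$
and $l$ in $G$ are at least $T$, and they may replace $W_k$ and $W_l$ in
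Eq.~(\ref{F}). This fixes the signs in ${\bf J}_0$: $\gamma$ is positive,
and all other bonds of $k$ and $l$ are negative. It suffices to prove that
the ascent then reaches $G$ at $T$. From there the pair flips down exactly
when $t_l^\uparrow<T_j$, that is, when $E^\uparrow$ fails.

For type I, with the pair up, the weak leaves are down for $H'\le6$ and up
for $H'\ge12$. For $H'\le6$ the centers have $h_c\ge H'+51$, whatever $k$
and $l$ do. This is positive from $-T$ on, and $P$ is stable up to $-T$. For
$6\le H'\le12$ the shell is up, so $h_k,h_l\le H'-17<0$. Thus $k$ and $l$
are down, which gives $h_c\ge H'+1>0$. The state at $H'=12$ is $G$, and it
persists up to $T$.

For type II, suppose that none of $i,j,k,l$ has yet flipped at a field
$H'<T$. Let $\cal N$ be the set of weak leaves of $i$ that are up, and
$n=|{\cal N}|$. If $n=0$, then $h_i=H'+X_i>0$. Otherwise each
$m\in{\cal N}$ obeys $H'\ge a_m-W'_m$, where $W'_m$ sums the moduli of its
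other five bonds. Averaging these inequalities gives
\begin{equation}
h_i\ge J+a_k+\sum_{m\notin{\cal N}}a_m
-\sum_{m\in{\cal N}}\Big(a_m-\frac{a_m-W'_m}{n}\Big),
\label{sat}
\end{equation}
where $m$ runs over the four weak leaves of $i$.

For $k$, let $m$ run over its four shell neighbors, and let $\cal N$ contain
those that are down. If there are none, $k$ is stable, as it is in $G$.
Otherwise each of them obeys $-H'\ge-J_{km}-W'_m$. Hence $-h_k$ obeys the
bound (\ref{sat}), with $J$ replaced by $\gamma$ and $a_m$ by $-J_{km}$.

At ${\bf J}_0$ the two bounds equal $45-10n$ and $13-2n$, and both are at
least $5$. Their squared Lipschitz constants are
\[
2+(4-n)+n(1-1/n)^2+5/n=4+6/n\le10\,.
\]
Since $1.5\sqrt{10}<5$, both bounds remain positive. The same holds for $j$
and $l$. None of the four spins flips before $T$, so the ascent reaches $G$.

We can now complete the proof of Eq.~(\ref{phi}). If $E^\downarrow$ fails,
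the descent passes through $\bar P$ at $T$. By symmetry an ascent from $D$
passes through $P$ at $-T$. Every ascent is then an ascent from $P$,
whatever the value of $R$. This gives the first two lines.

If $E^\downarrow$ holds, $k$ and $l$ cannot be partners. If they were, both
$\alpha$ and $\beta$ would exceed $T$ and could replace $W_k$ and $W_l$ in
$F_{\rm I}$. Since $\gamma$ cancels from $\alpha+\beta$, this form would
have $|F|^2=1598<1606$, which is excluded from $\Omega$. We therefore have
type I with $G$ stable at $T$. The type I estimates apply equally in a
falling field. They show that the pair stays up on the descent, which
reaches $P$ by $H'=-22$. For $R<H$ the ascent starts from $P$, and
$\phi=0$ because $E^\downarrow\subset E^\uparrow$. For $R>H$ it starts from
$D$ and mirrors the descent, so $\phi=1$.

The first line of Eq.~(\ref{phi}) adds a continuous function of $H$ to
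$\chi_1$, and the sum is $\chi_0$. It remains to find the weight of
$E^\downarrow$. In $\Omega$ this event is the disjoint union of the events
$U_k,U_l>0$ over the $25-4=21$ choices of leaves $k,l$ that are not
partners. The variables $(X_i,X_j,U_k,U_l)$ have the covariance matrix
\begin{equation}
\Gamma=\begin{pmatrix}6&1&-3&1\\1&6&1&-3\\-3&1&10&1\\1&-3&1&10
\end{pmatrix},\qquad\det\Gamma=73\cdot29\,.
\end{equation}
We have $\Gamma^{-1}(H,H,0,0)=(11,11,2,2)H/73$. These components are all
positive, so the integral over $X_j>H$ and $U_k,U_l>0$ is dominated by its
corner. Each choice of $k,l$ has the asymptotic weight
\begin{equation}
\frac{e^{-11H^2/73}}{4\pi^2\sqrt{73\cdot29}}\;
\frac{73}{11H}\left(\frac{73}{2H}\right)^2 .
\end{equation}
Multiplying by $21$ and by $4z=24$ gives Eq.~(\ref{k3}), and
Eq.~(\ref{main}) is proved.

Finally we contrast the EASG with a random-bond ferromagnet, whose couplings
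are the moduli of Gaussian variables. Equation~(\ref{exact}) still holds. If
$i$ does not flip at $-R$, its two jumps are equal. If it does, then
$\Delta^{\rm before}=0$ and $\Delta^{\rm after}\ge0$, because spins only
flip up in a rising field. Hence no term is negative.

To obtain a positive term, give $i$ bonds close to $R/z$ that sum to $R$.
Extend each of them in a straight line by one bond close to $R+R/(2z)$, and
make all other bonds of this cross weak. On the descent $i$ flips first, at
$-R$, and carries the whole cross with it. On the ascent the cross flips
back at $R$. These couplings have a positive weight independent of $L$.
Thus, in any dimension and for every $R>0$, $K(R)$ has a positive lower
bound uniform in $L$. A ridge in a FORC diagram is therefore not by itself
evidence of frustration.

In conclusion, we have proved reversal-field memory for the Gaussian EASG in
one, two and three dimensions, and determined its asymptotic size. The kink
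does not end near $H_R=-4$. It persists, with a Gaussian decay, to
arbitrarily large reversal fields, where it is carried by ferromagnetic
pairs whose neighbors fail to reset them. Our control of the thermodynamic
limit requires $|H_R|$ to exceed a size-independent constant, which we have
not estimated. At smaller $|H_R|$ we obtain a nonzero kink for each $L$,
apart from isolated values, but neither its sign nor a bound uniform in $L$.
Such a bound, and the spin glass in $d\ge4$, remain open.

\end{document}
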